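\documentclass[11pt,letterpaper]{amsart}
\usepackage{times,amssymb,amsmath,amsfonts,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\bs}[1]{\langle #1\rangle}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Universal polar dual pairs from generalized quadrangles]{Universal polar dual pairs of spherical codes from generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

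\begin{abstract}
Borodachov, Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova showed that the known sharp codes generate universal polar dual pairs. They left out one infinite family, the codes of the generalized quadrangles $Q^-(5,q)$, for which only $q=2$ and $q=3$ were settled. We settle this family for every prime power $q$. The partner of the symmetrized code consists of all hemisystems of the quadrangle when $q$ is odd, and of all relative hemisystems when $q$ is even.

For odd $q$ the pairs attain the polarization universal lower bound (PULB). For even $q\geq 4$ the PULB for $3$-designs is not attained, and we replace it with a sharp fourth moment inequality valid for every orbit of ${\rm PGU}_4(q)$ on the sphere. We also disprove the conjecture of the same authors that every PULB-optimal code with minima in general position generates a universal polar dual pair.
\end{abstract}

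\maketitle

{\bf Keywords}: {\it Discrete potentials, sharp codes, polar duality, generalized quadrangles, hemisystems}.
\vskip 3mm
{\bf MSC 2020}: {\it 05B30, 52C17, 51E12; 05E30, 20C33}

\section{Introduction}

By a {\em spherical code} we mean a finite non-empty set $C$ on the unit sphere $\Sp\subset\R^n$. Throughout, $h:[-1,1]\to(-\infty,+\infty]$ is continuous in the extended sense and finite on $[-1,1)$. The {\em discrete $h$-potential} of $C$ is
\[ U_h(x,C):=\sum_{y\in C}h(x\cdot y),\qquad x\in\Sp, \]
and its minimum over the sphere is denoted by $m^h(C)$.

\begin{definition}[{\cite[Definition 1.1]{BBDHSS}}]
Suppose that the minimum points of $U_h(\cdot,C)$ form the same set $D$ for all $h$ with $h^{(k)}>0$ on $[-1,1)$, $k=0,1,\dots$. Then $D$ is the {\em set of universal minima} of $C$. Two codes form a {\em universal polar dual pair} if each is the set of universal minima of the other.
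\end{definition}

The first examples, built from regular polygons, simplices, cubes, and cross-polytopes, go back to work of Stolarsky \cite{St}, Nikolov and Rafailov \cite{NR}, and Hardin, Kendall, and Saff \cite{HKS}. Further pairs were found by Borodachov \cite{Bor}. Many of them involve {\em sharp codes} \cite{CK}, that is, spherical $(2k-1)$-designs with only $k$ inner products between distinct points. Universal minima of sharp codes were located by Boyvalenkov et al.\ \cite{Sharp} with the help of the {\em polarization universal lower bound} (PULB). We need the following case of that bound.

\begin{theorem}[{\cite[Theorem 3.4]{JMAA}, \cite[Theorem 4.3]{Bor}}]\label{PULB}
Let $X\subset\Sp$ be a spherical $3$-design and let $h^{(4)}>0$ on $(-1,1)$. Then for all $x\in\Sp$,
\[ \frac{U_h(x,X)}{|X|}\geq \frac{h(-1/\sqrt n)+h(1/\sqrt n)}{2}, \]
with equality if and only if $x\cdot y=\pm1/\sqrt n$ for all $y\in X$.
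\end{theorem}

Codes attaining this bound, or its analogs for other strengths, are called {\em PULB-optimal}. A universal polar dual pair of such codes is a {\em maximal PULB-optimal pair}.

The main theorem of \cite{BBDHSS} lists fourteen maximal PULB-optimal pairs in the $E_8$ and Leech lattices. Together with earlier results, it shows that the sharp codes in \cite[Table 1]{CK} (apart from degenerate simplices) generate universal polar dual pairs, with the possible exception of the infinite family in the last row of that table. This family was left for future work both in \cite{Sharp} and in \cite{BBDHSS}. It is the subject of the present article.

Let $q$ be a prime power and let $\Pt$ be the point set of the elliptic quadric $Q^-(5,q)$. With its lines, the quadric is a generalized quadrangle of order $(q,q^2)$: a line has $q+1$ points, and a point is on $q^2+1$ lines. Put
\[ N:=|\Pt|=(q+1)(q^3+1),\qquad n:=q(q^2-q+1). \]
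The sharp code in question is $C_q=\{u_p:p\in\Pt\}\subset\Sp$, where for $p\neq p'$,
\[ u_p\cdot u_{p'}=\begin{cases}-1/q& \text{if $p$ and $p'$ are collinear},\\ 1/q^2&\text{otherwise}\end{cases} \]
(see \cite{CGS,CK}). Its symmetrization is $\widetilde C_q:=C_q\cup(-C_q)$.

\begin{definition}\label{Dq}
For odd $q$, a {\em hemisystem} is a set $R\subset\Pt$ containing exactly half of the points of each line. We let $F_R=1$ on $R$ and $F_R=-1$ elsewhere, and we put $a:=1/\sqrt n$.

For even $q$, a {\em relative hemisystem} is a set $R$ of points outside some subquadrangle of order $(q,q)$ that contains exactly $q/2$ points of each line not in the subquadrangle. We let $F_R=1$ on $R$, $F_R=0$ on the subquadrangle, and $F_R=-1$ elsewhere, and we put
\[ a:=\sqrt{\frac{q+1}{q^3(q-1)}}. \]

In both cases $D_q$ is the set of all vectors $d_R:=\frac{an}{N}\sum_{p\in\Pt}F_R(p)u_p$.
\end{definition}

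These objects are usually described in the dual quadrangle, the Hermitian surface. Hemisystems were introduced by Segre \cite{Se}, and Cossidente and Penttila \cite{CP} proved that they exist for every odd $q$. Relative hemisystems were introduced by Penttila and Williford \cite[Theorem 5]{PW}, who constructed them for every even $q\geq4$ (see also \cite{BLS}). For $q=2$ they correspond to the $72$ roots of $E_6$. Thus $D_q$ is never empty. We now state the main result.

\begin{theorem}\label{main}
For every prime power $q$, the codes $\widetilde C_q$ and $D_q$ form a universal polar dual pair. For all strictly absolutely monotone $h$,
\begin{equation}\label{Lh}
\frac{m^h(\widetilde C_q)}{|\widetilde C_q|}=\frac{m^h(D_q)}{|D_q|}=L(h):=\Big(1-\frac1{na^2}\Big)h(0)+\frac{h(-a)+h(a)}{2na^2}.
\end{equation}
For odd $q$ the pair is a maximal PULB-optimal pair.
\end{theorem}

\begin{table}[ht]
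\scalebox{0.88}{
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$q$ & Dimension & $|\widetilde C_q|$ & Partner $D_q$ & Inner products & Reference\\
\hline\hline
$2$ & $6$ & $54$ & $72$ roots of $E_6$ & $0,\pm\sqrt6/4$ & \cite{Bor,BBDHSS}\\
\hline
$3$ & $21$ & $224$ & $648$ points & $\pm1/\sqrt{21}$ & \cite{BBDHSS}\\
\hline
odd, $\geq5$ & $q(q^2-q+1)$ & $2(q+1)(q^3+1)$ & hemisystems & $\pm a$ & New, \S\ref{odd}\\
\hline
even, $\geq4$ & $q(q^2-q+1)$ & $2(q+1)(q^3+1)$ & relative hemisystems & $0,\pm a$ & New, \S\ref{even}\\
\hline
\end{tabular}}
\bigskip
\caption{The pairs of Theorem \ref{main} and the inner products between their two members.}\label{pairs}
\end{table}

Theorem \ref{main} removes the exception made in \cite{BBDHSS} for the codes $C_q$. It also shows that one of the $E_8$ pairs and one of the Leech lattice pairs of that paper are the first terms of two infinite series (see Table \ref{pairs}). No classification of hemisystems or relative hemisystems is known, and the proof does not need one. The covering radii of both codes follow as well.

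\begin{corollary}\label{holes}
The codes $\widetilde C_q$ and $D_q$ have angular covering radius $\arccos a$, and each is the set of deep holes of the other.
\end{corollary}

The main difficulty lies in the even case. There $N$ is odd, so Theorem \ref{PULB} is not sharp for $C_q$, as was noted in \cite{Sharp}. Moreover, we must minimize the potential of a set $D_q$ that is not explicitly known. One inequality handles both problems. The group ${\rm PGU}_4(q)$ acts on the quadrangle, and hence orthogonally on $\R^n$.

\begin{theorem}\label{fourth}
Let $q$ be even and $G={\rm PGU}_4(q)$. Then for all $x,y\in\Sp$,
\[ \frac1{|G|}\sum_{g\in G}(x\cdot gy)^4\ \geq\ \frac{a^2}{n}=\frac{1}{n^2}\cdot\frac{q^3+1}{q^3-q^2}. \]
Equality holds when $x\in\widetilde C_q$ and $y\in D_q$.
\end{theorem}

\begin{remark}
As in \cite{BBDHSS}, the member of the pair is the symmetrized code. For odd $q$ we show that $D_q$ is also the set of universal minima of $C_q$ itself. For even $q\geq4$ we do not know whether this is so. Non-classical quadrangles of order $(q,q^2)$ give sharp codes with the same parameters. Our proofs use the automorphisms of $Q^-(5,q)$ and do not cover those codes.
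\end{remark}

Section \ref{prel} collects the basic properties of $C_q$ and $D_q$. Theorem \ref{fourth} is proved in Section \ref{sec-fourth}, and Theorem \ref{main} and Corollary \ref{holes} in Section \ref{sec-pairs}. Section \ref{sec-conj} gives a counterexample to the conjecture stated in the introduction of \cite{BBDHSS}.

\section{Preliminaries}\label{prel}

\subsection{The code $C_q$ and sums over lines}

Our reference for generalized quadrangles is \cite{PT}. The collinearity graph on $\Pt$ is strongly regular, and its complement is connected. Its adjacency matrix $A$ has eigenvalues $q(q^2+1)$, $q-1$, and $-q^2-1$. We denote the eigenspaces by $\mathbf 1$ (the constants), $W$, and $V$. Their dimensions are $1$, $q^2(q^2+1)$, and $n$.

The quadrangle has a second model \cite[3.2.3]{PT}. Its points are the totally isotropic planes, and its lines are the isotropic $1$-spaces, of $\F_{q^2}^4$ with a non-degenerate Hermitian form $(\cdot,\cdot)$. By Witt's theorem, $G={\rm PGU}_4(q)$ is transitive on points, on ordered pairs of distinct collinear points, and on ordered pairs of non-collinear points. Hence $V$ and $W$ are absolutely irreducible $G$-modules.

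For a function $\varphi$ on $\Pt$, let $\bs{\varphi}$ be its sum over a uniformly random line. Put
\[ \av{\varphi}:=\E\bs{\varphi}=(q+1)\cdot(\text{average of }\varphi). \]
If $B$ is the point-line incidence matrix, then $BB^T=A+(q^2+1)I$. So $V$ consists of the functions with zero sum on every line. The Gram matrix of $C_q$ is $N/n$ times the projection onto $V$. Therefore
\[ x\mapsto f_x,\qquad f_x(p):=x\cdot u_p, \]
identifies $\R^n$ with $V$, and $\sum_pf_x(p)^2=(N/n)|x|^2$, where $N/n=(q+1)^2/q$. Since $C_q$ is a $3$-design \cite{CGS,CK}, we have
\begin{equation}\label{krein}
f^2\perp V\qquad\text{for all } f\in V.
\end{equation}

We shall use the constants
\[ \kappa:=\frac{q(q+1)}{q^2+1},\qquad m:=q-\kappa=\frac{q^2(q-1)}{q^2+1},\qquad \mu:=\frac{q^2+1}{q^2-q+1}. \]
They satisfy $1/\mu=1-\kappa/(q+1)$ and, for even $q$, $m\mu=(q+1)/(na^2)$. There are $N(q^2+1)/(q+1)$ lines, and $BB^T$ acts on $W$ as $q^2+q$. This gives
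\begin{equation}\label{lineid}
\E\big(\bs{\varphi}\bs{\psi}\big)=\kappa\av{\varphi\psi}+\frac{\av{\varphi}\av{\psi}}{\mu}\qquad\text{for all $\varphi$ and all }\psi\perp V.
\end{equation}

\subsection{Hemisystems and relative hemisystems}

The relation between hemisystems and the eigenspace $V$ is classical (see \cite{CDG}). We need it for both parities of $q$.

\begin{lemma}\label{Dlemma}
Let $I:=\{\pm a\}$ for odd $q$ and $I:=\{0,\pm a\}$ for even $q$. Then
\[ D_q=\{x\in\Sp: x\cdot u_p\in I\ \text{ for all } p\in\Pt\}, \]
and $D_q$ is an antipodal spherical $3$-design.
\end{lemma}

\begin{proof}
A subquadrangle of order $(q,q)$ has $(q+1)(q^2+1)$ points and meets each line not in it exactly once \cite[2.2.1]{PT}. So in both cases $F_R$ has zero line sums, and its support has $N/(na^2)$ points. Hence $f_{d_R}=aF_R$ and $|d_R|=1$.

Conversely, let $x\in\Sp$ have all inner products with $C_q$ in $I$, and put $F:=f_x/a$. For odd $q$, the zero line sums say that $\{F=1\}$ is a hemisystem.

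Let $q$ be even. The integer $S:=\bs{F^2}$ is even, because $\bs F=0$. Hence $0\leq S\leq q$. We have $\E S=m\mu$, so \eqref{krein} and \eqref{lineid} give $\E S^2=(\kappa+m)\E S=q\,\E S$. Thus $S\in\{0,q\}$, and every line has one or all of its points in $\{F=0\}$. A proper subset of $\Pt$ with this property is an ovoid, the set of points collinear with a given point, or a subquadrangle of order $(q,q)$ (see \cite[2.2.1, 2.3.1]{PT}). These have $q^3+1$, $q^3+q+1$, and $(q+1)(q^2+1)$ points, respectively. The set $\{F=0\}$ has $N-N/(na^2)=(q+1)(q^2+1)$ points, so it is a subquadrangle. The zero line sums now show that $\{F=1\}$ is a relative hemisystem.

It follows that $D_q$ is antipodal and invariant under all automorphisms of the quadrangle. Since $V$ is irreducible, $\sum_{d\in D_q}dd^T$ is a scalar matrix. So $D_q$ is a $3$-design.
\end{proof}

\subsection{From fourth moments to potentials}

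The next lemma is the Hermite interpolation argument of \cite{JMAA,Bor} (compare \cite{kk} for even potentials), with one design identity replaced by an inequality.

\begin{lemma}\label{hermite}
Let $q$ be even and let $X\subset\Sp$ be an antipodal $3$-design such that $\sum_{y\in X}(x\cdot y)^4\geq |X|a^2/n$ for all $x\in\Sp$. If $h^{(4)}\geq0$ and $h^{(6)}>0$ on $(-1,1)$, then $U_h(x,X)\geq|X|L(h)$ for all $x\in\Sp$. Equality holds if and only if $x\cdot y\in\{0,\pm a\}$ for all $y\in X$.
\end{lemma}

\begin{proof}
Let $P(t)=\sum_{j=0}^5c_jt^j$ interpolate $h$ and $h'$ at $-a,0,a$. By the remainder formula, $h\geq P$ on $[-1,1]$, with equality only at the nodes. The numbers $-a,-a,0,a,a$ add up to zero, so the divided difference of $P$ at them is $c_4$. It is also the divided difference of $h$, so $c_4\geq0$. The odd moments of $X$ vanish, and therefore
\[ \frac{U_h(x,X)}{|X|}\geq\frac{U_P(x,X)}{|X|}\geq c_0+\frac{c_2}{n}+\frac{c_4a^2}{n}=L(P)=L(h). \]
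The first inequality is an equality exactly when all inner products are nodes. In that case $(x\cdot y)^4=a^2(x\cdot y)^2$ for all $y\in X$, so the second is an equality too.
\end{proof}

\section{Fourth moments of orbits for even $q$}\label{sec-fourth}

In this section $q$ is even, so $G\cong{\rm SU}_4(q)$ is simple. The proof of Theorem \ref{fourth} starts from parity: an odd number of values $\pm1$ cannot have sum zero. To apply this to an arbitrary orbit, we use the cosets of a subgroup of order $q+1$ in place of lines.

Fix a non-isotropic vector $e\in\F_{q^2}^4$. Let $H\leq G$ be the cyclic group of order $q+1$ given by the unitary maps that fix $e^\perp$ pointwise. For a $G$-module $\Theta$, put
\[ \alpha(\Theta):=\dim\Theta^H/\dim\Theta, \]
where a superscript denotes the subspace of fixed vectors. Fix also an isotropic vector $v\in e^\perp$, and let $Q\leq G$ be the stabilizer of the $1$-space spanned by $v$. If $gv=\lambda v$, put $\nu(g):=\lambda^{q+1}$. This defines a homomorphism of $Q$ onto $\F_q^*$. The transvections $\tau_c:z\mapsto z+c(z,v)v$, $c\in\F_q$, form an elementary abelian $2$-group $Z$, and
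\begin{equation}\label{conj}
g\tau_cg^{-1}=\tau_{\nu(g)c},\qquad g\in Q.
\end{equation}

\subsection{The symmetric square of $V$}

The module $V$ is a Weil representation of $G$. The following decomposition could be extracted from the character table, but a direct proof is short. For a non-trivial character $\chi$ of $\F_q^*$, let $\Theta_\chi:=\Ind_Q^G(\chi\circ\nu)$. Its dimension is $(q^2+1)(q^3+1)$.

\begin{lemma}\label{sym}
Over $\mathbb C$ we have $\Sym^2V\cong\mathbf1\oplus W\oplus\bigoplus_\chi\Theta_\chi$, with one summand $\Theta_\chi$ for each of the $(q-2)/2$ pairs $\{\chi,\chi^{-1}\}$. The summands are irreducible and pairwise non-isomorphic. Moreover,
\[ \alpha(V)=0,\qquad (q+1)\alpha(W)=\kappa,\qquad (q+1)\alpha(\Theta_\chi)=\kappa+\varepsilon,\quad\text{where }\varepsilon:=\frac1{q^2+1}. \]
\end{lemma}

\begin{proof}
There are three orbits on ordered pairs of isotropic $1$-spaces: equal, distinct and perpendicular, and non-perpendicular. On the stabilizer of such a pair, the two values of $\nu$ are equal, independent, and mutually inverse, respectively. By Mackey's formula, $\dim{\rm Hom}_G(\Theta_\chi,\Theta_{\chi'})$ is the number of valid equalities among $\chi'=\chi$ and $\chi'=\chi^{-1}$. As $q-1$ is odd, $\chi\neq\chi^{-1}$. So $\Theta_\chi$ is irreducible and determines $\{\chi,\chi^{-1}\}$.

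Regard $\Sym^2V$ as the space of symmetric matrices. It contains the identity. The equivariant map $M\mapsto(u_p^TMu_p)_{p\in\Pt}$ takes values in $\mathbf 1\oplus W$ by \eqref{krein}, and its image contains non-constant functions. So $W$ is a constituent.

For $c\neq0$ the matrix of $\tau_c$ on $V$ is an orthogonal involution, hence symmetric. The matrix $\sum_{c\neq0}\chi(c)^{-1}\tau_c$ is non-zero, since it acts as a non-zero Gauss sum on each eigenspace belonging to a non-trivial character of $Z$. By \eqref{conj} it transforms under $Q$ by $\chi\circ\nu$. Frobenius reciprocity shows that $\Theta_\chi$ is a constituent. Nothing else occurs, because
\[ 1+q^2(q^2+1)+\tfrac12(q-2)(q^2+1)(q^3+1)=\tfrac12n(n+1). \]

A plane invariant under a non-identity element of $H$ contains $e$ or lies in $e^\perp$, so it is not totally isotropic. Thus $H$ acts freely on $\Pt$. Each totally isotropic plane meets $e^\perp$ in a $1$-space, which $H$ fixes. Hence the $H$-orbits on $\Pt$ are $q^3+1$ lines of the quadrangle. This gives $V^H=0$ and $\dim W^H=q^3$.

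Finally, $H$ fixes pointwise the $q^3+1$ isotropic $1$-spaces in $e^\perp$ and acts freely on the other $q^2(q^3+1)$. So $\dim\Theta_\chi^H=(q^3+1)\big(1+q^2/(q+1)\big)$. The three values of $\alpha$ follow.
\end{proof}

\subsection{Fixed vectors of $H$ in arbitrary modules}

\begin{lemma}\label{gap}
If $q\geq4$ and $\Theta$ is a non-trivial irreducible complex $G$-module, then $\alpha(\Theta)\leq1/(q-1)$.
\end{lemma}

\begin{proof}
Choose an isotropic $v'\in e^\perp$ with $(v,v')=1$, and let $E:=\{v,v'\}^\perp$. Then $e\in E$ and $H\leq{\rm GU}(E)\leq Q$. The unipotent radical $U$ of $Q$ has center $Z$, which ${\rm GU}(E)$ centralizes, and $U/Z\cong E$ as a ${\rm GU}(E)$-module. Elements over $z,z'\in E$ have commutator $\tau_c$ with $c=(z,z')+(z',z)$. Put $Q':=U\cdot{\rm SU}(E)$. The groups $Z\leq U\leq Q'$ are normal in $Q$, so $\Theta$ is isomorphic as a $Q$-module to the direct sum of
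\[ M_1:=\Theta/\Theta^Z,\qquad M_2:=\Theta^Z/\Theta^U,\qquad M_3:=\Theta^U/\Theta^{Q'},\qquad M_4:=\Theta^{Q'}. \]

{\em The part $M_1$.} Let $\psi$ be a non-trivial character of $Z$. Its composition with the commutator is a non-degenerate pairing on $E$, and also on $\F_{q^2}e$. Hence $U$ has a unique irreducible representation over $\psi$, of degree $q^2$. Likewise the preimage $U_1$ of $\F_{q^2}e$ has a unique one, of degree $q$. Since $G$ is simple, some $\psi$ occurs in $\Theta$, and by \eqref{conj} all of them do. So $\dim M_1\geq q^2(q-1)$.

Let $\sigma$ be an irreducible representation of $U_1H$ over $\psi$. As $H$ is cyclic, $\sigma$ is an extension of the representation of $U_1$ of degree $q$ \cite[Corollaries 6.17 and 11.22]{Is}. The images of coset representatives for $U_1/Z$ form a basis of ${\rm End}(\sigma)$. The group $H$ permutes this basis up to scalars, with $1+(q^2-1)/(q+1)=q$ orbits. So the squares of the multiplicities in $\sigma|_H$ add up to at most $q$, while the multiplicities themselves add up to $q$. Thus $\sigma|_H$ is multiplicity-free, and $\dim M_1^H\leq(\dim M_1)/q$.

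{\em The part $M_2$.} This is a sum of eigenspaces for the non-trivial characters of $E$, which we identify with the non-zero vectors of $E$. The group $H$ acts freely on those outside $E\cap e^\perp$. The latter is one of the $q^2-q$ non-isotropic $1$-spaces of $E$, which ${\rm GU}(E)$ permutes transitively. Hence
\[ \dim M_2^H\leq\Big(\frac1{q+1}+\frac1{q^2-q}\Big)\dim M_2\leq\frac{\dim M_2}{q-1}. \]

{\em The part $M_3$.} The group ${\rm GU}(E)$ is the direct product of its center and ${\rm SU}(E)\cong{\rm SL}_2(q)$, and $H$ projects isomorphically onto a torus of order $q+1$ in the second factor. The character table of ${\rm SL}_2(q)$, $q$ even, shows that each non-trivial irreducible representation has degree at least $q-1$ and is multiplicity-free on this torus. So $\dim M_3^H\leq(\dim M_3)/(q-1)$.

{\em The part $M_4$.} The group $Q/Q'$ is abelian. So if $M_4\neq0$, then $\Theta$ embeds in a module induced from a linear character of $Q$. The group $Q'$ has three orbits on isotropic $1$-spaces, whence $\dim M_4\leq3$.

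Adding the four estimates, we obtain
\[ \dim\Theta^H\leq\frac{\dim\Theta}{q-1}-\frac{\dim M_1}{q(q-1)}+3\leq\frac{\dim\Theta}{q-1}-q+3\leq\frac{\dim\Theta}{q-1}.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{fourth} for $q=2$ and $q=4$}

Denote the average in the theorem by $J(x,y)$. Let $\omega(x)$ be the squared norm of the $W$-component of $xx^T$, and put $\beta:=1-1/n$. Then $\omega(x)\leq\beta$. Also $\omega(u_p)=\beta$, because the span of the matrices $u_pu_p^T$ is a quotient of $\mathbf1\oplus W\oplus V$. We apply Schur orthogonality to the decomposition in Lemma \ref{sym}.

For $q=2$ there is no $\Theta_\chi$, and $J(x,y)=1/n^2+\beta^2/20=1/16=a^2/n$.

For $q=4$ we have $n=52$, and there is one $\Theta_\chi$, of dimension $1105$. Thus
\begin{align*}
J(x,y)&=\frac1{n^2}+\frac{\omega(x)\omega(y)}{272}+\frac{(\beta-\omega(x))(\beta-\omega(y))}{1105}\\
&=\frac1{936}+\Big(\frac1{272}+\frac1{1105}\Big)(\omega(x)-\omega_*)(\omega(y)-\omega_*),\qquad\omega_*:=\frac{272\beta}{1377}.
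\end{align*}
If the last product is non-negative, then $J(x,y)\geq1/936>5/9984=a^2/n$. Otherwise we may assume $\omega(x)<\omega_*$, and then $J(x,y)\geq J(x,u_p)$. So it suffices to treat $y=u_p$. In terms of $f=f_x/a$, we must show that $\av{f^4}\geq\av{f^2}$ for all $f\in V$ with $\av{f^2}=m\mu$.

\begin{lemma}\label{five}
Let $y_i=s_it_i$, $1\leq i\leq5$, where $s_i=\pm1$, $t_i\geq0$, and $\sum y_i=0$. Then
\[ 3\sum s_i\sum y_i^3\leq5\sum t_i^3-\frac54\sum t_i\sum t_i^2. \]
\end{lemma}

\begin{proof}
We may assume that $y\neq0$ and $\sum t_i=4$. After a change of all signs if necessary, $\sum s_i\in\{1,3\}$. Let $A_k$ and $B_k$ be the sums of $t_i^k$ over $s_i=1$ and over $s_i=-1$. Then $A_1=B_1=2$, and the right-hand side is $5(A_3+B_3-A_2-B_2)$.

If $\sum s_i=3$, then $B_2=4$ and $B_3=8$, while $A_2\leq4$ and $A_3\leq8$. So the left-hand side is at most $0$ and the right-hand side is at least $0$.

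If $\sum s_i=1$, the claim reads $(2A_3-5A_2)+(8B_3-5B_2)\geq0$. The two numbers with $s_i=-1$ are $1\pm c$ for some $c$, and $8B_3-5B_2=6+38c^2\geq6$. Let $e_2,e_3$ be the elementary symmetric functions of the other three numbers. Then $2A_3-5A_2+6=2(1-e_2+3e_3)$. This is non-negative by Schur's inequality $8-8e_2+9e_3\geq0$.
\end{proof}

Let $f$ minimize $\av{f^4}$ among the $f\in V$ with $\av{f^2}=m\mu$. Then $f^3-\lambda f\perp V$, where $\lambda=\av{f^4}/\av{f^2}$. Write $f=st$ with $t=|f|$ and $s=\pm1$. We have $\bs f=0$, and $\av{f^3}=0$ by \eqref{krein}. Applying \eqref{lineid} with $\psi=f^3-\lambda f$ and with $\psi=f^2$ gives
\[ \E\big(\bs s\bs{f^3}\big)=\kappa\av{t^3-\lambda t},\qquad \E\big(\bs t\bs{t^2}\big)=\kappa\av{t^3}+m\av t. \]
Averaging Lemma \ref{five} over the lines, we get $3\kappa\av{t^3-\lambda t}\leq\frac54m\av{t^3-t}$. For $q=4$ we have $3\kappa=\frac54m=\frac{60}{17}$. Hence $\lambda\geq1$, as required. \qed

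\subsection{Two elementary inequalities for $q\geq8$}

For a real number $y$ put $t:=|y|$ and define
\[ w:=\begin{cases}y(2-t),&t\leq1,\\ \sgn y,&t\geq1,\end{cases}\qquad
r:=\begin{cases}\dfrac{t(1-t)}{2(1+t)},&t\leq1,\\[3mm] \dfrac{(t-1)(t+2)}{2(1+t)},&t\geq1.\end{cases} \]
Put also $\Lambda(\xi):=(1-\xi^2)(1-\xi^2/q)$, $\zeta:=\Lambda(w)$, and $b:=\max(t^2-1,0)$. Thus $w$ is a smoothed sign of $y$, and $\zeta$ is a smoothed indicator of $y=0$. Direct calculation gives
\begin{equation}\label{wr}
\Big|w-\frac{3y-y^3}2\Big|=|1-t^2|\,r,\qquad t^2\leq1-\zeta+b.
\end{equation}
The first inequality is where parity enters. It is a variant of the hypermetric inequalities (see \cite{DL}).

\begin{lemma}\label{block}
Let $q\geq8$ be even, and let $\bs{\cdot}$ denote the sum over any $q+1$ real numbers $y_0,\dots,y_q$. Then
\[ (1-\bs\zeta)\bs{t^2}\leq(q+2)\bs w^2+\frac{q+1}4\bs{b^2}. \]
\end{lemma}

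\begin{proof}
We may assume $z:=1-\bs\zeta>0$. The function $\Lambda$ is concave on $[-1,1]$ and vanishes at $\pm1$. So on the polytope $\{\xi\in[-1,1]^{q+1}:\sum\xi_i=\bs w\}$ the sum $\sum\Lambda(\xi_i)$ attains its minimum at a vertex. At a vertex, $q$ coordinates equal $\pm1$, and their sum is an even integer. The remaining coordinate $\xi$ therefore satisfies $|\xi|={\rm dist}(\bs w,2\Z)\leq|\bs w|$. With $c:=1-\xi^2\in[0,1]$ we obtain
\[ z\leq1-\Lambda(\xi)=\xi^2(1+c/q). \]
Since $(1+c/q)^2\leq1+c/2$, it follows that
\[ qz+2z^2\leq\xi^2\big(q+c+2(1-c)(1+c/2)\big)\leq(q+2)\bs w^2. \]
By \eqref{wr}, $\bs{t^2}\leq q+z+\bs b$. Also $zb\leq z^2/(q+1)+(q+1)b^2/4$ for each of the $q+1$ values of $b$. Hence $z\bs{t^2}\leq qz+2z^2+\frac{q+1}4\bs{b^2}$.
\end{proof}

\begin{lemma}\label{point}
Let $q\geq8$ and $K:=(q+1)/(q-1)$. For every real $y$, the quantity
\[ \Phi:=(m+\kappa t^2)\zeta+\frac\varepsilon4(1-t^2-\zeta)^2+\frac{q+1}4b^2+(q+2)\big(K(w-y)^2+r^2\big) \]
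satisfies $\Phi\leq m(1-t^2)^2$.
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume $y=t>0$ and $t\neq1$. We use
\[ m+\kappa=q,\qquad 1\leq\kappa\leq\frac q7,\qquad\kappa+\varepsilon\leq1+\frac1q,\qquad(q+2)K=q+4+\frac6{q-1}. \]

{\bf Case 1: $t>1$.} Here $w=1$ and $\zeta=0$, so
\begin{align*}
\frac{\Phi}{(t^2-1)^2}&=\frac\varepsilon4+\frac{q+1}4+(q+2)\Big(\frac K{(t+1)^2}+\frac{(t+2)^2}{4(t+1)^4}\Big)\\
&\leq\frac\varepsilon4+\frac{q+1}4+(q+2)\Big(\frac K4+\frac9{64}\Big).
\end{align*}
This is at most $q-\kappa$ provided that
\begin{equation}\label{num1}
\frac1q+\frac3{2(q-1)}+\frac{81}{32}\leq\frac{23q}{64}.
\end{equation}

{\bf Case 2: $0<t<1$.} Put $s:=1-t$. Then $w=t(1+s)=1-s^2$, and
\[ w-t=ts,\qquad1-w^2=s^2(2-s^2),\qquad(1-t^2)^2-(1-w^2)=2t^2s^2. \]
So we must show that the following expression is at most $2m$:
\[ \frac{\Phi-m(1-w^2)}{t^2s^2}=(2-s^2)(\kappa-\Gamma)+\frac{\varepsilon(1-t^2-\zeta)^2}{4t^2s^2}+(q+2)\Big(K+\frac1{4(2-s)^2}\Big), \]
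where
\[ \Gamma:=\frac{m(1+s)^2+\kappa(1-s^2)^2}q\geq1+\frac{2ms+(m-2\kappa)s^2}{q}\geq1+\frac{2s(6+2s)}7. \]
The concave function $(2-s^2)(6+2s)$ is at least $8$ on $[0,1]$. Hence the first term is at most $2(\kappa-1)-2s$. Next,
\[ 0\leq1-t^2-\zeta=(w^2-t^2)+\frac{w^2(1-w^2)}q\leq2ts+\frac{8t^2s^2}q\leq\frac94ts, \]
so the second term is at most $2\varepsilon$. By convexity, $1/(4(2-s)^2)\leq(1+3s)/16$. The whole expression is therefore at most
\[ \frac2q-2s+q+4+\frac6{q-1}+\frac{(q+2)(1+3s)}{16}. \]
This is linear in $s$, and $2m\geq2q-2-2/q$. So it remains to check $s=0$ and $s=1$, that is,
\begin{equation}\label{num2}
\frac4q+\frac6{q-1}+\frac{49}8\leq\frac{15q}{16},\qquad\frac4q+\frac6{q-1}+\frac92\leq\frac{3q}4.
\end{equation}

In \eqref{num1} and \eqref{num2} the left-hand sides decrease and the right-hand sides increase with $q$. For $q=8$ the three inequalities read $\frac{643}{224}\leq\frac{644}{224}$, $\frac{419}{56}\leq\frac{420}{56}$, and $\frac{41}7\leq\frac{42}7$.
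\end{proof}

\subsection{Proof of Theorem \ref{fourth} for $q\geq8$}

We now work with real functions on $G$. Let $\bs\varphi$ denote the sum of $\varphi$ over the set $g_1Hg_2$, where $g_1,g_2\in G$ are uniform and independent. As before, $\av\varphi:=\E\bs\varphi$ is $q+1$ times the average of $\varphi$. Let $(T\psi)(g)$ be the average of $\psi(gk^{-1}\eta k)$ over $k\in G$ and $\eta\in H$. Then
\begin{equation}\label{T}
\E\big(\bs\varphi\bs\psi\big)=(q+1)\av{\varphi\cdot T\psi}.
\end{equation}
The operator $T$ is convolution with a central element of the group algebra. Taking traces shows that it acts as the scalar $\alpha(\Theta)$ on the matrix coefficients of an irreducible module $\Theta$. Since $1-1/(q-1)\leq1/\mu$, Lemma \ref{gap} gives
\begin{equation}\label{expander}
\E\bs\varphi^2\leq K\av{\varphi^2}+\frac{\av\varphi^2}{\mu}\qquad\text{for all }\varphi.
\end{equation}

Fix $x,y\in\Sp$ and put $f(g):=(x\cdot gy)/a$. We regard $t,w,r,\zeta,b,\Phi$ as functions on $G$ by evaluating them at $f(g)$. The function $f$ is a matrix coefficient of $V$, and $f^2$ is one of $\Sym^2V$. By Lemma \ref{sym}, $V^H=0$ and $V$ does not occur in $\Sym^2V$. With Schur orthogonality this gives
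\[ \bs f=0,\qquad\av f=\av{f^3}=0,\qquad\av{f^2}=m\mu,\qquad\av{1-f^2}=\mu. \]
The assertion of the theorem is $\av{f^4}\geq\av{f^2}$, which is equivalent to
\[ \Psi:=\av{(1-f^2)^2}\geq\mu. \]
Suppose to the contrary that $\Psi<\mu$.

Let $\gamma$ be the orthogonal projection of $f^2$ onto the span of the matrix coefficients of the modules $\Theta_\chi$. It is real, because this span is closed under complex conjugation. By \eqref{T} and Lemma \ref{sym},
\[ \E\big(\bs\zeta\bs{f^2}\big)=\kappa\av{\zeta f^2}+m\av\zeta+\varepsilon\av{\zeta\gamma}. \]
Since $\av\gamma=0$ and $\av{f^2\gamma}=\av{\gamma^2}$, we have
\[ \av{\zeta\gamma}=\av{(\zeta-1+f^2)\gamma-\gamma^2}\leq\tfrac14\av{(1-f^2-\zeta)^2}. \]
As $\varepsilon>0$, it follows that
\begin{equation}\label{first}
\E\big(\bs\zeta\bs{t^2}\big)\leq\av{(m+\kappa t^2)\zeta}+\frac\varepsilon4\av{(1-t^2-\zeta)^2}.
\end{equation}

Next, $\av{w-f}=\av{w-(3f-f^3)/2}$. By \eqref{wr} and the Cauchy--Schwarz inequality, $\av{w-f}^2\leq\Psi\av{r^2}\leq\mu\av{r^2}$. Since $\bs w=\bs{w-f}$, inequality \eqref{expander} yields
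\begin{equation}\label{second}
\E\bs w^2\leq\av{K(w-f)^2+r^2}.
\end{equation}

Finally, take expectations in Lemma \ref{block} and apply \eqref{first}, \eqref{second}, and Lemma \ref{point}:
\[ m\mu=\E\bs{t^2}\leq\E\big(\bs\zeta\bs{t^2}\big)+(q+2)\E\bs w^2+\frac{q+1}4\av{b^2}\leq\av\Phi\leq m\Psi<m\mu. \]
This contradiction proves the inequality in Theorem \ref{fourth}.

For any even $q$, if $x\in\widetilde C_q$ and $y\in D_q$, then $(x\cdot gy)^4=a^2(x\cdot gy)^2$ for all $g$ by Lemma \ref{Dlemma}. So equality holds in this case. \qed

\section{The universal polar dual pairs generated by the codes $C_q$}\label{sec-pairs}

\subsection{Recovering $\widetilde C_q$ from $D_q$}

Let $q$ be any prime power. As in \cite{BBDHSS}, we exclude additional minima by an integrality argument. No ambient unimodular lattice is at hand here, so the integrality comes from the following relation.

\begin{lemma}\label{relation}
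Let $p,p'$ be non-collinear points and let $d\in D_q$. Then the vector
\[ \frac{q^2}{q+1}\,(d\cdot u_p-d\cdot u_{p'})\,(u_p-u_{p'}) \]
is a sum of $2(q-1)$ elements of $D_q$, with repetitions allowed.
\end{lemma}

\begin{proof}
Write the quadric as $\xi\xi'+\mathcal Q(z)=0$, where $\xi,\xi'\in\F_q$ and $z\in\F_q^4$, so that $p=(1:0:0)$ and $p'=(0:1:0)$. Consider the maps
\[ (\xi,\xi',z)\mapsto(c\xi,c^{-1}\xi',z)\quad\text{and}\quad(\xi,\xi',z)\mapsto(c\xi',c^{-1}\xi,z),\qquad c\in\F_q^*. \]
They form a dihedral group $\Delta$ of order $2(q-1)$. Let $\sgn$ be its character equal to $1$ on maps of the first kind and to $-1$ on maps of the second kind.

We claim that a function $f\in V$ transforming by $\sgn$ is determined by $f(p)$. A point with $\xi\xi'\neq0$, or with $\xi=\xi'=0$, is fixed by a map of the second kind, so $f$ vanishes there. A line through $p$ consists of $p$, one point with $\xi=\xi'=0$, and $q-1$ points that the maps of the first kind permute transitively. As the line sum is zero, $f$ equals $-f(p)/(q-1)$ on these $q-1$ points. The same holds for $p'$, and $f(p')=-f(p)$. This proves the claim.

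Both $u_p-u_{p'}$ and $d':=\sum_{g\in\Delta}\sgn(g)\,gd$ transform by $\sgn$, so they are proportional. Their inner products with $u_p$ are $1-q^{-2}$ and $(q-1)(d\cdot u_p-d\cdot u_{p'})$. Hence $d'$ is the vector in the statement. Each $\pm gd$ lies in $D_q$ by Lemma \ref{Dlemma}.
\end{proof}

\begin{proposition}\label{recover}
Let $I$ be as in Lemma \ref{Dlemma}. If $x\in\Sp$ and $x\cdot d\in I$ for all $d\in D_q$, then $x\in\widetilde C_q$.
\end{proposition}

\begin{proof}
Put $\delta:=2a$ for odd $q$ and $\delta:=a$ for even $q$. A sum of $2(q-1)$ elements of $I$ lies in $\delta\Z$. The non-collinearity graph is connected, so for any $d\in D_q$ there are non-collinear $p,p'$ with $d\cdot u_p-d\cdot u_{p'}=\delta$. By transitivity, every non-collinear pair arises in this way from some $d\in D_q$. Lemma \ref{relation} now shows that the function
\[ X(p):=\frac{q^2}{q+1}\,x\cdot u_p \]
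has integer differences on non-collinear pairs, and hence on all pairs. Its line sums vanish, so its values lie in $\theta+\Z$, where $\theta=j/(q+1)$ for some integer $0\leq j\leq q$. Moreover,
\[ \sum_pX(p)=0,\qquad\sum_pX(p)^2=q^3. \]

By \eqref{krein} we have $X^2\in\mathbf1\oplus W$, so $A(X^2)=(q-1)X^2+q^3/(q+1)$. Since $q^3/(q+1)$ is not an integer, $X$ is not integer-valued. Thus $j\neq0$.

A product of two consecutive integers is non-negative, so
\begin{equation}\label{quad}
0\leq\sum_p(X(p)-\theta)(X(p)-\theta+1)=q^3-(q^3+1)\frac{j(q+1-j)}{q+1}.
\end{equation}
Hence $j(q+1-j)<q+1$, which forces $j\in\{1,q\}$. Replacing $x$ by $-x$ if necessary, we may assume $j=1$. Then $Y:=X-1/(q+1)$ is integer-valued, and $x\cdot u_p\leq1$ gives $Y\leq q-1$. So every term of
\[ \sum_pY(p)\big(Y(p)+1\big)\big(q-1-Y(p)\big) \]
is non-negative. Since $C_q$ is a $3$-design, this sum has the same value for all unit vectors $x$. It is zero for $x\in C_q$, where $Y$ takes only the values $q-1$, $-1$, and $0$. Hence our function $Y$ also takes only these values.

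The sum in \eqref{quad} equals $q^2-q>0$, so $Y(p)=q-1$ for some $p$. This means that $x\cdot u_p=1$, that is, $x=u_p$.
\end{proof}

\subsection{The maximal PULB-optimal pair for odd $q$}\label{odd}

The codes $C_q$, $\widetilde C_q$, and $D_q$ are $3$-designs, so Theorem \ref{PULB} applies to each of them. By Lemma \ref{Dlemma}, the first two attain the bound exactly on $D_q$, which is non-empty by \cite{CP}. The same lemma shows that $D_q$ attains the bound at all points of $\widetilde C_q$. By Proposition \ref{recover} it does so nowhere else. We have proved the following.

\begin{theorem}\label{th-odd}
Let $q$ be odd and $h^{(4)}>0$ on $(-1,1)$. Then $D_q$ is the set of minimum points of both $U_h(\cdot,C_q)$ and $U_h(\cdot,\widetilde C_q)$, and $\widetilde C_q$ is the set of minimum points of $U_h(\cdot,D_q)$. Moreover,
\[ \frac{m^h(C_q)}{N}=\frac{m^h(\widetilde C_q)}{2N}=\frac{m^h(D_q)}{|D_q|}=\frac{h(-1/\sqrt n)+h(1/\sqrt n)}2. \]
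In particular, $(\widetilde C_q,D_q)$ is a maximal PULB-optimal pair.
\end{theorem}

\subsection{The universal polar dual pair for even $q$}\label{even}

Both $\widetilde C_q$ and $D_q$ are antipodal $3$-designs and unions of $G$-orbits. Applying Theorem \ref{fourth} to each orbit, we see that both satisfy the hypothesis of Lemma \ref{hermite}. By Lemma \ref{Dlemma}, the code $\widetilde C_q$ attains the resulting bound exactly on the non-empty set $D_q$. By the same lemma and Proposition \ref{recover}, the code $D_q$ attains it exactly on $\widetilde C_q$. This gives the following.

\begin{theorem}\label{th-even}
Let $q$ be even, and let $h^{(4)}\geq0$ and $h^{(6)}>0$ on $(-1,1)$. Then $D_q$ is the set of minimum points of $U_h(\cdot,\widetilde C_q)$, and $\widetilde C_q$ is the set of minimum points of $U_h(\cdot,D_q)$. Moreover, \eqref{Lh} holds, so that
\[ m^h(\widetilde C_q)=q^2(q^2-1)\big(h(-a)+h(a)\big)+2(q+1)(q^2+1)h(0). \]
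\end{theorem}

Theorems \ref{th-odd} and \ref{th-even} together prove Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{holes}]
Let $X$ be either code and let $x\in\Sp$. Since $X$ is antipodal, $M:=\max_{y\in X}x\cdot y$ is also the maximum of $|x\cdot y|$. The average of $(x\cdot y)^2$ over $X$ is $1/n$. The average of $(x\cdot y)^4$ is at least $a^2/n$, by the Cauchy--Schwarz inequality for odd $q$ and by Theorem \ref{fourth} for even $q$. Hence $M\geq a$, with equality exactly when all inner products lie in $\{0,\pm a\}$. For odd $q$ the value $0$ cannot then occur, because $a^2=1/n$. Lemma \ref{Dlemma} and Proposition \ref{recover} finish the proof.
\end{proof}

\section{A PULB-optimal code that generates no universal polar dual pair}\label{sec-conj}

It is conjectured in \cite{BBDHSS} that if $C$ is PULB-optimal and its set $D$ of universal minima lies in no hyperplane, then $D$ is PULB-optimal too, and $C$ generates a universal polar dual pair. For the codes $C_q$, the design property of $D_q$ came from irreducibility. Without such an assumption the conjecture fails.

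\begin{proposition}
The code
\[ C:=\Big\{\tfrac1{\sqrt5}(s_1,\dots,s_5):\ s_i=\pm1,\ s_1s_2s_3s_4=1\Big\}\subset\mathbb S^4 \]
is PULB-optimal, and its set $D$ of universal minima lies in no hyperplane. However, no point minimizes $U_h(\cdot,D)$ for all strictly absolutely monotone $h$. In particular, $D$ is not PULB-optimal and belongs to no universal polar dual pair.
\end{proposition}

\begin{proof}
The code $C$ is an antipodal $3$-design. The admissible vectors $(s_1,\dots,s_4)$ are $\pm b_1,\dots,\pm b_4$, where the $b_i$ are pairwise orthogonal of length $2$. A point $(y',y_5)$ has all its inner products with $C$ in $\{\pm1/\sqrt5\}$ exactly when $y'\cdot b_i+y_5$ and $y'\cdot b_i-y_5$ lie in $\{\pm1\}$ for all $i$. The solutions are the two poles $(0,\pm1)$ and the $16$ points $(\frac14\sum\pm b_i,0)$, and all of them are unit vectors. By Theorem \ref{PULB}, $C$ is PULB-optimal and these $18$ points form $D$. They lie in no hyperplane.

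Suppose that $x$ minimizes $U_h(\cdot,D)$ for all strictly absolutely monotone $h$. Taking $h(t)=(1+t)^k+c\exp(t)$ and letting $c\downarrow0$, we see that $x$ is a minimum point for every $h(t)=(1+t)^k$. For $k=2$ the potential equals $22-2x_5^2$, so $x$ is a pole, and hence $x\in D$. Then the potential at $x$ is at least $2^k$ for all $k$. At a fixed point outside $D$ it is $o(2^k)$ as $k\to\infty$, which is a contradiction.
\end{proof}

\end{document}
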